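\documentclass[a4paper]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Abs}[1]{\Vert #1\Vert}
\newcommand{\gp}[3]{(#1\,|\,#2)_{#3}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{Logspace computations in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Finitely generated linear groups have their word problem in logspace. Hyperbolic groups need not be linear, and the best published bound for them is {\sf LOGCFL}. Diekert, Kausch and Lohrey asked whether this bound can be lowered to logspace or, as a first step, to {\sf LOGDCFL}.

We prove the following for a hyperbolic group $G$.
1.~The word problem is in {\sf LOGDCFL}.
2.~Shortlex normal forms can be computed in logspace with an oracle for the word problem.
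3.~The word problem is in logspace if and only if $G$ has quotients $G_1,G_2,\ldots$ such that the ball of radius $k$ embeds in $G_k$ and words of length $n$ can be tested for triviality in $G_k$ in space $O(k+\log n)$.

Thus finite quotients of exponential size can take the place of a linear representation. We obtain logspace algorithms for all hyperbolic groups of polynomial automorphisms in characteristic zero, for all torsion-free hyperbolic extensions of free groups and surface groups, and for some hyperbolic groups which are not linear over any field. Every hyperbolic group with at most exponential residual finiteness growth has its word problem in nonuniform logspace. The logspace question for arbitrary hyperbolic groups is not settled here.
\end{abstract}

\section{Introduction}

The word problem of a finitely generated group asks whether a given word in the generators represents the identity. The main source of algorithms which solve it in logarithmic space is a theorem of Lipton and Zalcstein \cite{lz77} and Simon \cite{sim79}, which covers all finitely generated linear groups. Stronger results are known for particular linear groups. For instance, shortlex normal forms are computable in logspace in free groups \cite{eeo}, and in graph groups and right-angled Coxeter groups \cite{dkl}.

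This paper deals with hyperbolic groups in the sense of Gromov \cite{gromov}. Dehn's algorithm solves their word problem in linear time, but it uses linear space. Matrices are not available in general, since there are non-linear hyperbolic groups \cite{kap,tt}. Cai placed the word problem in $\mathsf{NC}^2$ \cite{cai}, and Lohrey placed it in {\sf LOGCFL} \cite{lohrey}. The classes of interest are
$$
\mathsf{LOGSPACE}\subseteq\mathsf{LOGDCFL}\subseteq\mathsf{LOGCFL}\subseteq\mathsf{NC}^2 ,
$$
where the two in the middle are the closures of the deterministic context-free and of the context-free languages under logspace reductions. Problems in {\sf LOGDCFL} can be solved in polynomial time and space $O(\log^2 n)$ simultaneously \cite{cook}. This is not known for {\sf LOGCFL}. Diekert, Kausch and Lohrey \cite{dkl} asked whether every hyperbolic group has a logspace word problem, and they proposed {\sf LOGDCFL} as an intermediate goal. The more recent paper \cite{lltx} still gives {\sf LOGCFL} as the known bound.

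We first show that the word problem of every hyperbolic group is in {\sf LOGDCFL} (Theorem~\ref{thm:dcfl}). We then show that computing shortlex normal forms reduces in logspace to the word problem (Theorem~\ref{thm:nf}).

Our main result concerns logspace itself. Call a finitely generated group $G$ \emph{approximable} if it has normal subgroups $N_1,N_2,\ldots$ such that
\begin{itemize}
\item $N_k$ contains no nontrivial element of length at most $k$, and
\item given $k$ in unary and a word $w$, one can decide in space $O(k+\log|w|)$ whether $w$ represents an element of $N_k$.
\end{itemize}
For a word of length $n$, the obvious use of this condition takes $k=n$ and needs linear space. In logspace we can only afford $k=O(\log n)$, and then $G/N_k$ may fail to detect many elements of length $n$. We prove that in a hyperbolic group this small quotient suffices nevertheless: \emph{a hyperbolic group has a logspace word problem if and only if it is approximable} (Theorem~\ref{thm:main}).

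The condition is easy to check in cases where no linear representation is known or none exists. It holds for finitely generated groups of polynomial automorphisms in characteristic zero. So, for hyperbolic groups, the theorem of Lipton and Zalcstein extends from linear maps to polynomial maps. It holds for torsion-free hyperbolic extensions of free groups and surface groups, such as those of \cite{dt,fm}, whose linearity is, as far as we know, open in general. It also holds for non-linear amalgams of the kind constructed by Tholozan and Tsouvalas \cite{tt}. In all these hyperbolic groups we can compute shortlex normal forms in logspace (Corollary~\ref{cor:examples}). Moreover, an exponential bound on the residual finiteness growth \cite{bourabee} yields polynomial size branching programs for the word problem (Corollary~\ref{cor:rf}). For comparison, the residual finiteness growth of a linear group is polynomial \cite{bm}.

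The proof of Theorem~\ref{thm:main} is a reduction to the word problem of a free group. Modulo $N_k$, the input traces a graph with at most $n+1$ vertices. If $k$ is a large multiple of $\log n$, this graph is locally close to a tree. The closest earlier results are freeness theorems for groups with few generators and large displacement, which go back to Gromov \cite{gromov}; see \cite{arz,kw}, and \cite{ad} for group rings. They are proved by repeatedly shortening a generating set, which does not suggest a logspace algorithm. We construct a map to a free group directly. The vertices are weighted by a truncated Poincar\'e series, and we select points at which no single direction carries most of the weight. These points are so sparse that the separations they define are nested. On the other hand, every long geodesic between points of the input path passes close to one of them. The sparsity estimate is in the spirit of Sullivan's shadow lemma \cite{sullivan}, and the nesting condition is modelled on the projection axioms of \cite{behrstock,bbf}. From complexity theory we use the logspace algorithms for the free group \cite{lz77} and for undirected connectivity \cite{reingold}.

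We do not prove that all hyperbolic groups have a logspace word problem. In all our results the group is fixed and is not part of the input.

\section{Notation}\label{sec:not}

Let $G$ be a group with a finite, linearly ordered generating set $\Gamma$ which is closed under inverses. We write $\Abs g$ for the length of a shortest word representing $g$. The lexicographically first such word is the \emph{shortlex normal form} of $g$. The metric $d(x,y)=\Abs{x^{-1}y}$ is invariant under left multiplication, and $B(x,r)$ is the closed ball of radius $r$ around $x$. By $[x,y]$ we denote the vertices of some geodesic from $x$ to $y$ in the Cayley graph.

The \emph{Gromov product} is $\gp xyz=\frac12\bigl(d(x,z)+d(y,z)-d(x,y)\bigr)$. It satisfies
\begin{equation}\label{eq:sum}
0\le\gp xyz\le d(x,z),\qquad \gp xyz+\gp zyx=d(x,z).
\end{equation}
Moving one of its three arguments by distance $r$ changes it by at most $r$. It vanishes if $z\in[x,y]$. It is \emph{monotone}: if $x'\in[z,x]$, then $\gp{x'}yz\le\gp xyz$.

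The input is always a word $w=a_1\cdots a_n\in\Gamma^*$ with $n\ge2$. Its \emph{path} consists of the group elements $p_i=a_1\cdots a_i$ for $0\le i\le n$. Logarithms are to base $2$. We use freely that a constant number of logspace transducers can be composed in logspace.

\section{Hyperbolic groups}\label{sec:hyp}

The group $G$ is \emph{hyperbolic} if there is an integer $\delta\ge1$ such that
\begin{equation}\label{eq:hyp}
\gp xyz\ge\min\{\gp xuz,\gp uyz\}-\delta\qquad\text{for all }x,y,z,u\in G .
\end{equation}
See \cite{bh} for background. In this section and the next, $G$ is hyperbolic and $\delta$ is fixed. Dehn's algorithm runs in linear space. Hence, by exhaustive search, we can compute lengths, normal forms and Gromov products of elements of length $O(\log n)$ in space $O(\log n)$.

The following two lemmas are standard. We include the proofs in order to fix the constants. Put $q_z(x,y)=2^{-\gp xyz/(2\delta)}$ and
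$$E=2\delta\lceil\log n\rceil+2\delta+1 .$$
Note that $E>4\delta$.

\begin{lemma}\label{lem:chain}
For $m\ge1$ and $z,x_0,\ldots,x_m\in G$ we have $q_z(x_0,x_m)\le2\sum_{i=1}^m q_z(x_{i-1},x_i)$.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $\sigma$ be the sum. Choose $i$ such that the terms before the $i$-th term add up to at most $\sigma/2$, and so do the terms after it. Then $q_z(x_{i-1},x_i)\le\sigma$. By induction, $q_z(x_0,x_{i-1})\le\sigma$ if $i>1$, and $q_z(x_i,x_m)\le\sigma$ if $i<m$. Now apply \eqref{eq:hyp} at most twice. Each application costs a factor $\sqrt2$.
\qed
\end{proof}

\begin{lemma}\label{lem:path}
For $0\le i\le j\le n$ and $z\in G$ there is $t$ with $i\le t\le j$ and $d(z,p_t)\le\gp{p_i}{p_j}z+E$.
\end{lemma}

\begin{proof}
This is clear for $i=j$. Otherwise let $h$ be the least of the distances $d(z,p_t)$. Then $\gp{p_{t-1}}{p_t}z\ge h-1$ for $i<t\le j$. Lemma~\ref{lem:chain} gives $\gp{p_i}{p_j}z\ge h-1-2\delta\log(2n)\ge h-E$.
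\qed
\end{proof}

\subsection{Solving the word problem with a deterministic pushdown}

By Sudborough's theorem \cite{sudborough}, a language is in {\sf LOGDCFL} if and only if it is accepted in polynomial time by a deterministic machine with a logarithmic work tape and an additional stack.

\begin{theorem}\label{thm:dcfl}
The word problem of every hyperbolic group is in {\sf LOGDCFL}.
\end{theorem}

\begin{proof}
Let $L=2E$. The following algorithm keeps an element $g$ on its work tape and words of length $L$ on its stack, which is initially empty.

\medskip\noindent
$g:=1$;\\
{\bf for} $i=1$ {\bf to} $n$ {\bf do}\\
\hspace*{.5cm}$g:=ga_i$;\\
\hspace*{.5cm}{\bf if} $\Abs g=3L$ {\bf then}\\
\hspace*{1cm}write the normal form of $g$ as $uv$ with $|u|=L$; push $u$; $g:=v$\\
\hspace*{.5cm}{\bf else if} $\Abs g=L$ and the stack is nonempty {\bf then}\\
\hspace*{1cm}pop a word $u$; $g:=ug$\\
\hspace*{.5cm}{\bf endif}\\
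{\bf endfor}\\
{\bf accept} if and only if the stack is empty and $g=1$.

\medskip\noindent
Let $u_1,\ldots,u_m$ be the stack content from bottom to top, and put $x_j=u_1\cdots u_j\in G$. After round $i$ we have $x_mg=p_i$. We claim that also the following holds.
\begin{itemize}
\item[(a)] $\Abs g<3L$, and $\Abs g>L$ if $m\ge1$.
\item[(b)] If $1\le j\le m$ and $u_j$ was pushed in round $s$, then $d(x_j,p_t)\ge L$ for all $s\le t\le i$.
\end{itemize}
Suppose that (b) holds for one index $j$. Lemma~\ref{lem:path} gives $\gp{p_s}{p_i}{x_j}\ge L-E>\delta$. By construction $x_j$ lies on a geodesic from $x_{j-1}$ to $p_s$, so \eqref{eq:hyp} forces $\gp{x_{j-1}}{p_i}{x_j}\le\delta$. Therefore
\begin{equation}\label{eq:down}
d(x_{j-1},p_i)\ge L+d(x_j,p_i)-2\delta>L .
\end{equation}

We prove the claim by induction on $i$. After the multiplication in round $i$ we have $\Abs g\le3L$, and $\Abs g\ge L$ if $m\ge1$. So (b) holds for $j=m$, and \eqref{eq:down} yields it for $j=m-1,\ldots,1$ in turn. A push leaves $\Abs g=2L$. A pop leaves $L<\Abs g\le2L$, by \eqref{eq:down} for $j=m$. This proves the claim.

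By (a), the algorithm needs logarithmic work space and polynomial time. If the stack is empty at the end, then $g=p_n$. Otherwise $p_n\ne1$, by \eqref{eq:down} for $j=1$.
\qed
\end{proof}

\subsection{Computing shortlex normal forms}

Let $L$ be a positive integer. Put $t_0=0$. As long as $t_j<n$, let $t_{j+1}$ be the largest $t\le n$ with $d(p_{t_j},p_t)\le L$. We obtain $0=t_0<\cdots<t_m=n$. The points $x_j=p_{t_j}$ form the \emph{$L$-skeleton} of $w$.

\begin{lemma}\label{lem:skel}
We have $d(x_{m-1},x_m)\le L$. For $1\le j<m$ we have $d(x_{j-1},x_j)=L$ and $\gp{x_{j-1}}{x_{j+1}}{x_j}\le E$.
\end{lemma}

\begin{proof}
The statements on distances follow from the maximality of $t_j$. For the same reason, $d(x_{j-1},p_t)\ge L$ for all $t\ge t_j$. Lemma~\ref{lem:path} gives $\gp{x_j}{x_{j+1}}{x_{j-1}}\ge L-E$. Now use \eqref{eq:sum}.
\qed
\end{proof}

\begin{theorem}\label{thm:nf}
In a hyperbolic group, shortlex normal forms can be computed by a logspace transducer with an oracle for the word problem.
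\end{theorem}

\begin{proof}
\emph{Step 1.} We compute a quasigeodesic word which equals $w$ in $G$. Let $L=8E$. By trying all words of length at most $L$ with the oracle, we can decide whether $d(p_i,p_j)\le L$, and in that case find $p_i^{-1}p_j$. So we can compute the $L$-skeleton. If $m=1$ we are done. Otherwise put $y_0=x_0$ and $y_m=x_m$, and for $1\le j<m$ let $y_j$ be the midpoint of the shortlex geodesic from $x_{j-1}$ to $x_j$. We output the concatenation $u$ of the normal forms of the elements $y_{j-1}^{-1}y_j$, each of which has length at most $2L$.

Let $1\le j<m$. By Lemma~\ref{lem:skel}, monotonicity and \eqref{eq:sum}, both $\gp{x_j}{y_{j+1}}{y_j}$ and $\gp{x_{j-1}}{y_{j-1}}{y_j}$ are at least $L/2-E>12\delta$. In particular, all segments $[y_{j-1},y_j]$ with $1\le j\le m$ are longer than $12\delta$. Since $\gp{x_{j-1}}{x_j}{y_j}=0$, two applications of \eqref{eq:hyp} give $\gp{y_{j-1}}{y_{j+1}}{y_j}\le2\delta$.

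Let $x$ be a vertex on the path of $u$. We claim that $\gp x{y_{j+1}}{y_j}\le3\delta$ at every corner $y_j$ after $x$. At the first such corner this follows from monotonicity. If it holds at $y_j$, then $\gp x{y_j}{y_{j+1}}\ge9\delta$ by \eqref{eq:sum}, and \eqref{eq:hyp} gives it at $y_{j+1}$. Thus the distance from $x$ falls short of the length travelled by at most $6\delta$ per corner. Consequently, every factor $v$ of $u$ satisfies $\Abs v\ge|v|/2-6\delta$.

\emph{Step 2.} Let $\hat u$ be the normal form of $u$. By the stability of quasigeodesics \cite[III.H.1.7]{bh}, the path of every prefix of $u$ stays within a constant distance of any geodesic with the same endpoints. Hence the distance from $1$ along $u$ never falls more than a constant below its running maximum. Match each vertex of $u$ with the vertex of $\hat u$ whose position is this running maximum, truncated at $|\hat u|$. The matching is monotone, it advances by at most one position per step, and matched vertices have distance at most a constant $K$.

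A finite two-tape automaton which stores a word difference in $B(1,K)$ accepts the pairs of equal words admitting such a matching. The set of shortlex normal forms is regular \cite{ech}, so we may restrict the second tape to it. We obtain a rational relation. It is a partial function, and it maps $u$ to $\hat u$. A rational function is the composition of a left-to-right and a right-to-left deterministic finite transducer \cite{em}. Hence it is computable in logspace.
\qed
\end{proof}

Together with Theorem~\ref{thm:dcfl} and \cite{cook}, this shows that in every hyperbolic group shortlex normal forms are computable in polynomial time and space $O(\log^2n)$ simultaneously.

\section{Approximable hyperbolic groups}\label{sec:main}

We now reduce the word problem of $G$ to the word problems of one quotient of $G$ and of a free group. First we choose some constants which depend only on $G$ and $\Gamma$. Let $b=|B(1,6\delta)|$ and $\eps=1/1000$. Choose a positive integer $S$ with
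\begin{equation}\label{eq:S}
8b\sum_{r>S}2^{-r/(8\delta)}\le\frac1{20},
\end{equation}
and put $D=S+3\delta$. Choose a rational number $\lambda>1$ with $\lambda^{2D}\le1.01$. This implies $\lambda^2\le2^{1/(8\delta)}$. Choose an integer $T$ with $1.2\le\lambda^T\le1.25$, and put $\kappa=(1+\eps)^{1/T}$.

Throughout this section $L=8c\lceil\log n\rceil$, where the integer constant $c$ is so large that for all $n\ge2$
\begin{equation}\label{eq:L}
\begin{gathered}
L\ge8(E+S+T),\qquad \lambda^L\ge(n+1)/\eps,\\
\kappa^{L/4}\ge(n+1)\lambda^E,\qquad n\,2^{-L/(16\delta)}\le1/20 .
\end{gathered}
\end{equation}
Let $N$ be a normal subgroup of $G$ without nontrivial elements of length at most $24L$. It acts on $G$ by left multiplication. Since $N$ is normal, distinct points of one orbit have distance greater than $24L$. Put
$$Y=N\{p_0,\ldots,p_n\}.$$
A ball of radius $12L$ contains at most $n+1$ points of $Y$. All constructions below will be invariant under $N$.

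\subsection{Weights and markers}

For $x\in G$ and $A\subseteq G$ define the \emph{weights}
$$\mu_x(A)=\sum_{y\in Y\cap A\cap B(x,12L)}\lambda^{-d(x,y)},\qquad \mu(x)=\mu_x(G).$$
Let $X$ be the set of points within distance $L$ of $Y$. For $x\in X$ we have $\lambda^{-L}\le\mu(x)\le n+1$.

\begin{lemma}\label{lem:compare}
Let $x\in X$, $d(x,x')\le10L$ and $h\in\Z$. If $d(x',y)\le d(x,y)+h$ for all $y\in A$, then $\mu_x(A)\le\lambda^h\mu_{x'}(A)+\eps\mu(x)$.
\end{lemma}

\begin{proof}
The points counted in both $\mu_x(A)$ and $\mu_{x'}(A)$ contribute at most $\lambda^h\mu_{x'}(A)$ to the former. Every other point $y$ counted in $\mu_x(A)$ has $d(x,y)>2L$. These contribute at most $(n+1)\lambda^{-2L}\le\eps\lambda^{-L}\le\eps\mu(x)$.
\qed
\end{proof}

The \emph{shadow} of $x$ seen from $z$ is $\Sh_z(x)=\{y\in G\mid\gp xyz>2\delta\}$. A point $z\in X$ is \emph{balanced} if
$$\mu_z(\Sh_z(x))\le\tfrac23\,\mu(z)\qquad\text{for all }x\in B(z,10L).$$
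The set $Y$ may contain whole balls whose radius grows with $n$. In contrast, the balanced points obey a growth bound which does not depend on $n$.

\begin{lemma}\label{lem:growth}
Let $z\in X$ and $r\le10L$. At most $4b\,2^{r/(8\delta)}$ balanced points have distance $r$ from $z$.
\end{lemma}

\begin{proof}
For such a point $z'$ let $A_{z'}=G\setminus\Sh_{z'}(z)$. Then $\mu_{z'}(A_{z'})\ge\mu(z')/3$. Two applications of Lemma~\ref{lem:compare} give
$$\mu_z(A_{z'})\ge\lambda^{-r}(\tfrac13-\eps)\mu(z')\ge\lambda^{-2r}(\tfrac13-\eps)(1-\eps)\mu(z)\ge\tfrac14\lambda^{-2r}\mu(z).$$
Suppose that $y\in A_{z'}\cap A_{z''}$. By \eqref{eq:sum}, both $\gp{z'}yz$ and $\gp{z''}yz$ are at least $r-2\delta$. So $\gp{z'}{z''}z\ge r-3\delta$, which means $d(z',z'')\le6\delta$. Hence every $y$ lies in at most $b$ of the sets $A_{z'}$, and $\sum_{z'}\mu_z(A_{z'})\le b\mu(z)$. The number of points $z'$ is therefore at most $4b\lambda^{2r}$.
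\qed
\end{proof}

Fix an $N$-invariant set $Z$ of balanced points such that distinct points of $Z$ have distance greater than $S$, and every balanced point is within distance $S$ of $Z$. We construct such a set in Section~\ref{sec:alg}. Its elements are called \emph{markers}.

\begin{lemma}\label{lem:hit}
Let $z_0,\ldots,z_L$ be a geodesic between two points of the path of $w$. Then there are $t$ with $L/4\le t\le3L/4$ and a marker $z'$ such that $d(z_t,z')\le S$ and $\gp{z_0}{z_L}{z'}\le3\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path}, every $z_t$ is within distance $E$ of $Y$. So $z_t\in X$ and $\lambda^{-E}\le\mu(z_t)\le n+1$. Choose $t$ such that $\mu(z_t)\kappa^{|t-L/2|}$ is minimal. Comparison with the midpoint gives $\kappa^{|t-L/2|}\le(n+1)\lambda^E$, and so $|t-L/2|\le L/4$ by \eqref{eq:L}. Put $z=z_t$, $u=z_{t-T}$ and $v=z_{t+T}$. By minimality,
$$\mu(u)\ge\kappa^{-T}\mu(z)\ge(1-\eps)\mu(z),$$
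and the same holds for $v$. Define
$$A_u=\{y\mid\gp uyz>D\},\qquad A_v=\{y\mid\gp vyz>D\}.$$
These sets are disjoint by \eqref{eq:hyp}, since $\gp uvz=0$.

We first show that each of them carries more than $2/5$ of the weight at $z$. Let $\alpha=\mu_z(A_u)/\mu(z)$. We have $d(z,y)\le d(u,y)+T$ for all $y$, and $d(z,y)\le d(u,y)+2D-T$ for $y\notin A_u$. Apply Lemma~\ref{lem:compare} with $x=u$ and $x'=z$ to $A_u$ and to its complement. This gives
$$(1-2\eps)\mu(u)\le\bigl(\lambda^T\alpha+\lambda^{2D-T}(1-\alpha)\bigr)\mu(z),$$
and therefore
$$0.997\le1.01\,\bigl(\lambda^T\alpha+\lambda^{-T}(1-\alpha)\bigr).$$
If $\alpha\le2/5$, then the last bracket is at most $0.4\lambda^T+0.6\lambda^{-T}$. The convex function $0.4s+0.6/s$ has the value $0.98$ at $s=1.2$ and at $s=1.25$. So the bracket is at most $0.98$, a contradiction. Thus $\alpha>2/5$, and the same argument applies to $A_v$.

Next we show that $z$ is balanced. Let $x\in G$. By \eqref{eq:hyp}, one of $\gp uxz$ and $\gp vxz$ is at most $\delta$, say the first. By \eqref{eq:hyp} again, $\Sh_z(x)$ is then disjoint from $A_u$. So $\mu_z(\Sh_z(x))\le\frac35\mu(z)$.

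Hence there is a marker $z'$ with $d(z,z')\le S$. The complement $R$ of $A_u\cup A_v$ satisfies $\mu_z(R)\le\mu(z)/5$. Two applications of Lemma~\ref{lem:compare} give
$$\mu_{z'}(R)\le\Bigl(\frac{\lambda^{2S}}{5(1-\eps)}+\eps\Bigr)\mu(z')<\tfrac13\,\mu(z').$$
We have $\gp uy{z'}>D-S=3\delta$ for $y\in A_u$, and $\gp vy{z'}>3\delta$ for $y\in A_v$. If $\gp uv{z'}>3\delta$, then \eqref{eq:hyp} gives $A_u\cup A_v\subseteq\Sh_{z'}(u)$. This is impossible, because $z'$ is balanced. So $\gp uv{z'}\le3\delta$. Finally, $\gp{z_0}{z_L}{z'}\le\gp uv{z'}$ by the triangle inequality.
\qed
\end{proof}

\subsection{Separations and words in a free group}

An \emph{object} is an element of the disjoint union of $Y$ and $Z$. A group element which belongs to both sets thus gives two objects at distance $0$. For a marker $z$, let $V_z$ be the set of objects other than $z$ within distance $10L$ of $z$. We join distinct objects $x,x'\in V_z$ by an undirected edge if
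\begin{itemize}
\item[(i)] $x,x'\in Y$ and $\gp x{x'}z\ge L/8$, or
\item[(ii)] $x'\in Z$ and $d(x,x')\le d(x,z)$.
\end{itemize}
We write $x\sim_zx'$ if $x$ and $x'$ lie in the same connected component of this graph. Rule (ii) has the following immediate consequence. If $z,z'$ are distinct markers, $x$ is a third object, and the three have pairwise distance at most $10L$, then
\begin{equation}\label{eq:nest}
x\sim_zz'\qquad\text{or}\qquad x\sim_{z'}z .
\end{equation}
Because markers are sparse, the edges of type (ii) do not connect opposite directions at $z$:

\begin{lemma}\label{lem:wall}
If $x,y\in Y\cap V_z$ are distinct and $x\sim_zy$, then $\gp xyz>3\delta$.
\end{lemma}

\begin{proof}
Take a simple path from $x$ to $y$ in $V_z$. It has at most $n$ edges of type (i), and on each of them $q_z\le2^{-L/(16\delta)}$. An edge of type (ii) satisfies $\gp x{x'}z\ge d(z,x')/2$, and hence $q_z\le2^{-d(z,x')/(4\delta)}$. We charge it to the marker $x'$. Every marker is charged at most twice, and its distance from $z$ is greater than $S$ and at most $10L$. By Lemma~\ref{lem:growth}, \eqref{eq:S} and \eqref{eq:L}, the sum of $q_z$ over the edges of the path is at most
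$$n\,2^{-L/(16\delta)}+2\sum_{r>S}4b\,2^{r/(8\delta)}\,2^{-r/(4\delta)}\le\frac1{10}.$$
Lemma~\ref{lem:chain} gives $q_z(x,y)\le1/5<2^{-3/2}$.
\qed
\end{proof}

Let $x,y\in Y$ with $d(x,y)\le L$. We define $\Sep(x,y)$ as the set of markers $z$ such that $x,y\in V_z$ and $x\not\sim_zy$. By rule (i) and \eqref{eq:sum},
\begin{equation}\label{eq:local}
z\in\Sep(x,y)\quad\Longrightarrow\quad\gp xyz<L/8\ \text{ and }\ d(x,z),\,d(y,z)\le2L .
\end{equation}
In the next two lemmas all objects therefore have pairwise distance at most $6L$, so that \eqref{eq:nest} applies. For distinct $z,z'\in\Sep(x,y)$ we write $z<_xz'$ if $z\sim_{z'}x$.

\begin{lemma}\label{lem:order}
The relation $<_x$ is a strict linear order on $\Sep(x,y)$, and $<_y$ is its reverse.
\end{lemma}

\begin{proof}
By \eqref{eq:nest}, at least one of $z<_xz'$ and $z'<_xz$ holds. Suppose that $z<_xz'$. Then $y\not\sim_{z'}z$, and so $y\sim_zz'$ by \eqref{eq:nest}. This says that $z'<_yz$. It also implies $x\not\sim_zz'$, so $z'<_xz$ fails. The same reasoning applies with $x$ and $y$ exchanged.

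It remains to prove transitivity. Let $z<_xz'<_xz''$. Then $z\sim_{z'}x$ and, as just shown, $z''\sim_{z'}y$. So $z\not\sim_{z'}z''$. Now \eqref{eq:nest} gives $z\sim_{z''}z'$. Since $z'\sim_{z''}x$, we obtain $z<_xz''$.
\qed
\end{proof}

For a marker $z$ and $x\in V_z$, let $\langle z,x\rangle$ denote the $N$-orbit of the pair which consists of $z$ and the $\sim_z$-class of $x$. Let $F$ be the free group on the set of these orbits. For $x,y\in Y$ with $d(x,y)\le L$ define
$$\theta(x,y)=\prod_{z\in\Sep(x,y)}\langle z,x\rangle^{-1}\langle z,y\rangle ,$$
where the factors are arranged in increasing $<_x$-order. Distinct markers at distance at most $24L$ lie in distinct orbits, and $N$ acts freely. So no generator occurs twice in this word. In particular, it is reduced.

\begin{lemma}\label{lem:cocycle}
If $x_1,x_2,x_3\in Y$ have pairwise distance at most $L$, then $\theta(x_1,x_2)\,\theta(x_2,x_3)=\theta(x_1,x_3)$ in $F$.
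\end{lemma}

\begin{proof}
Consider the markers in the union of the three sets $\Sep(x_i,x_j)$. Such a marker $z$ has \emph{type $i$} if $\sim_z$ separates $x_i$ from the other two points and these two are equivalent. It has \emph{type $0$} if the three points are pairwise inequivalent.

There is at most one marker of type $0$. Indeed, suppose that $z$ has type $0$ and $z'\ne z$. At least two of the $x_i$ are not $\sim_z$-equivalent to $z'$. By \eqref{eq:nest} both are $\sim_{z'}$-equivalent to $z$, so $z'$ does not have type $0$.

Let $\{i,j,l\}=\{1,2,3\}$. The set $\Sep(x_i,x_j)$ consists of the markers of types $i$, $0$ and $j$. Let $z$ have type $i$, and let $z'$ have type $0$ or $j$. Then $x_j\sim_zx_l$ and $x_j\not\sim_{z'}x_l$. If $z'\not\sim_zx_j$, then \eqref{eq:nest} would give $x_j\sim_{z'}z\sim_{z'}x_l$. Hence $z'\sim_zx_j$, and so $z'\not\sim_zx_i$. By \eqref{eq:nest} we get $z<_{x_i}z'$. Thus the markers of type $i$ come first in $\Sep(x_i,x_j)$. By symmetry and Lemma~\ref{lem:order}, those of type $j$ come last.

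Let $u_i$ be the prefix of $\theta(x_i,x_j)$ contributed by the markers of type $i$. Neither its factors nor their order depend on the choice of $j\ne i$. Put $g_i=u_i\langle z_0,x_i\rangle^{-1}$ if there is a marker $z_0$ of type $0$, and $g_i=u_i$ otherwise. Then $\theta(x_i,x_j)=g_ig_j^{-1}$ for all $i\ne j$, and the lemma follows.
\qed
\end{proof}

For $0\le i\le j\le n$ put $\Theta(i,j)=\theta(p_i,p_{i+1})\cdots\theta(p_{j-1},p_j)\in F$. The next proof uses the familiar triangulation of a path in a hyperbolic group by short chords, cf.\ \cite{gilman}.

\begin{lemma}\label{lem:chord}
If $d(p_i,p_j)\le L$, then $\Theta(i,j)=\theta(p_i,p_j)$.
\end{lemma}

\begin{proof}
We use induction on $j-i$. The case $j-i\le1$ is trivial. Otherwise, by Lemma~\ref{lem:cocycle}, it suffices to find $i<t<j$ such that $p_t$ is within distance $L$ of both $p_i$ and $p_j$. If $d(p_i,p_j)<L$, take $t=i+1$. If $d(p_i,p_j)=L$, then Lemma~\ref{lem:path} gives $i\le t\le j$ with $p_t$ within distance $E$ of the midpoint of $[p_i,p_j]$. The distances from $p_t$ to $p_i$ and to $p_j$ are at most $L/2+E<L$. In particular $t\ne i,j$.
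\qed
\end{proof}

\begin{proposition}\label{prop:free}
We have $w=1$ in $G$ if and only if $p_n\in N$ and $\Theta(0,n)=1$ in $F$.
\end{proposition}

\begin{proof}
If $p_n=1$, then $\Theta(0,n)=\theta(p_0,p_0)=1$ by Lemma~\ref{lem:chord}. Conversely, let $p_n\in N\setminus\{1\}$. Then $\Abs{p_n}>L$, so the $L$-skeleton $x_0,\ldots,x_m$ has $m\ge2$. By Lemma~\ref{lem:chord},
$$\Theta(0,n)=v_1\cdots v_m,\qquad\text{where }v_j=\theta(x_{j-1},x_j).$$

Fix $1\le j<m$ and apply Lemma~\ref{lem:hit} to a geodesic from $x_{j-1}$ to $x_j$. We obtain a point $z$ on it, at distance at least $L/4$ from both ends, and a marker $z'$ with $d(z,z')\le S$. By Lemma~\ref{lem:wall} we have $z'\in\Sep(x_{j-1},x_j)$. Lemma~\ref{lem:skel} and monotonicity give $\gp z{x_{j+1}}{x_j}\le E$. Hence, by \eqref{eq:sum} and \eqref{eq:L},
$$\gp{x_j}{x_{j+1}}{z'}\ge\gp{x_j}{x_{j+1}}z-S\ge L/4-E-S\ge L/8 .$$
So $z'\notin\Sep(x_j,x_{j+1})$ by \eqref{eq:local}. All markers in that set are within distance $4L$ of $z'$, so none of them lies in the orbit of $z'$. Thus the generator $\langle z',x_j\rangle$ occurs in $v_j$, and neither it nor its inverse occurs in $v_{j+1}$. If $j>1$, the same argument applies to $v_{j-1}$.

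We have distinguished one letter in each of the reduced words $v_1,\ldots,v_{m-1}$. Cancellation between two consecutive words stops before it reaches a distinguished letter. Hence the cancellations at different boundaries do not interact, and all distinguished letters survive. Therefore $\Theta(0,n)\ne1$.
\qed
\end{proof}

\subsection{The logspace algorithm}\label{sec:alg}

\begin{theorem}\label{thm:main}
For a hyperbolic group $G$ the following are equivalent.
\begin{enumerate}
\item[(1)] $G$ is approximable.
\item[(2)] The word problem of $G$ can be solved in logspace.
\item[(3)] Shortlex normal forms in $G$ can be computed in logspace, for every finite ordered generating set closed under inverses.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (2) does not depend on the generating set. It is equivalent to (3) by Theorem~\ref{thm:nf}, and it implies (1) with $N_k=\{1\}$. Assume (1), and let $N=N_{24L}$. Since $L=O(\log n)$, membership in $N$ of words of length $O(n)$ is decidable in space $O(\log n)$. By Proposition~\ref{prop:free} it remains to test whether $\Theta(0,n)=1$. We compose four logspace computations.

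\emph{Step 1: balanced points.} A \emph{name} is a pair $(i,u)$ with $0\le i\le n$ and $u\in\Gamma^*$, $|u|\le13L$. It has $O(\log n)$ bits and denotes the coset $Np_iu$. One membership test for $N$ decides whether two names denote the same coset. So we can find the least name of a coset, and we can decide whether $p_iu\in Y$ by comparing $(i,u)$ with all names $(j,1)$. For fixed $i$, the distances $d(p_iu,p_iu')=\Abs{u^{-1}u'}$ are computable in logspace as well. Thus the ball $B(p_i,13L)$, with its metric and its intersection with $Y$, is available in logspace.

Every coset in $X$ has a name with $|u|\le L$. Since $\lambda$ is a fixed rational number, the weights at $p_iu$ are fractions with a common denominator and $O(\log n)$ bits. They depend only on the ball $B(p_i,13L)$. Hence we can list the cosets of all balanced points.

\emph{Step 2: markers.} Form the graph on these cosets in which $Nx$ and $Nxg$ are adjacent for $g\in B(1,S)\setminus\{1\}$. It has no loops, because $S\le24L$. The union of the cosets in a maximal independent set has the properties required of $Z$. We find such a set by the usual colouring method for graphs of bounded degree, cf.\ \cite{gps}.

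For fixed $g$, the map $Nx\mapsto Nxg$ is a partial injection on the vertices. Its components are directed paths and cycles. We colour each component alternately, starting from the first vertex of a path or the least vertex of a cycle. The last vertex of an odd cycle gets a third colour. The colour of a vertex is found in logspace by walking along its component. The tuple of these colours over all $g$ is a proper colouring with a constant number of colours. Now treat the colours one after the other, and add every vertex of the current colour which has no neighbour chosen so far. This is a constant number of logspace transductions.

\emph{Step 3: the word $\Theta(0,n)$.} By \eqref{eq:local}, the word $\theta(p_i,p_{i+1})$ involves only markers $z\in B(p_i,2L)$. For these, $V_z$ lies in $B(p_i,12L)$. So the graph on $V_z$ has polynomial size and can be constructed in logspace. By Reingold's theorem \cite{reingold}, we can decide $\sim_z$ in logspace. Hence we can compute $\Sep(p_i,p_{i+1})$ and sort it. We encode the generator $\langle z,x\rangle$ by the least name of $Nz$, together with the least normal form of an element $z^{-1}y$ with $y\in Y$ and $y\sim_zx$. This code has $O(\log n)$ bits, and two generators are equal if and only if their codes are.

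\emph{Step 4: the free group.} Read each code as a number $r\le n^{O(1)}$, and replace the corresponding generator by $s^{-r}ts^r$. These elements freely generate a subgroup of the free group on $\{s,t\}$, whose word problem is in logspace \cite{lz77}.
\qed
\end{proof}

The only property of $N$ used by the algorithm, besides the absence of short elements, is the membership test. If we allow advice, this test needs no effectiveness assumption.

\begin{corollary}\label{cor:rf}
Let $G$ be hyperbolic. Suppose that there is a constant $C$ such that every $g\ne1$ lies outside some subgroup of index at most $C^{\Abs g}$. Then the word problem and shortlex normal forms of $G$ are computable in logspace with polynomial advice. In particular, the word problem has branching programs of polynomial size.
\end{corollary}

\begin{proof}
For each $g\ne1$ with $\Abs g\le24L$, choose such a subgroup and record the action of the generators on its cosets. These tables have total size $2^{O(L)}=n^{O(1)}$. Let $N$ be the intersection of the kernels of the actions. Membership in $N$ is tested by tracing the word from every point of every table. Now follow the proofs of Theorems~\ref{thm:main} and~\ref{thm:nf}.
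\qed
\end{proof}

\section{Polynomial automorphisms, extensions and amalgams}\label{sec:app}

The first proposition is a quantitative form of the residual finiteness arguments of Bass and Lubotzky \cite{bl}. It does not assume hyperbolicity.

\begin{proposition}\label{prop:poly}
A finitely generated group $G$ is approximable if
\begin{enumerate}
\item[(a)] $G$ is a group of polynomial automorphisms of $K^d$, where $K$ is a field of characteristic zero, or
\item[(b)] $G\le\Aut(H)$, where $H\le\GL(d,\Z)$ is finitely presented.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases we define, for every prime $p$, an action of $G$ on a set $\Omega_p$ of tuples of constant length over $\F_p$. Membership in $\Omega_p$ and the action of a generator will be computable in space $O(\log p)$. Let $N_k$ be the intersection of the kernels for all $p\le2^{Ck}$, where $C$ is a large constant. By tracing a word $w$ from every point, we can test membership in $N_k$ in space $O(k+\log|w|)$. It remains to show that every $g\ne1$ with $\Abs g\le k$ acts nontrivially for some such $p$. We use that an integer of size at most $2^{2^{O(k)}}$ has at most $2^{O(k)}$ prime divisors, and that there are $2^{\Omega(Ck)}$ primes up to $2^{Ck}$.

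(a) The coefficients of the generators lie in a finite extension of a rational function field $\mathbb Q(t_1,\ldots,t_m)$. After restricting scalars and increasing $d$, we may assume that they lie in $\Z[t_1,\ldots,t_m,1/f]$ for a nonzero integer polynomial $f$. Then $G$ acts on $\Omega_p=\{(\tau,x)\in\F_p^m\times\F_p^d\mid f(\tau)\ne0\}$. Some coordinate of $g(x)-x$ is nonzero. Multiplying it by a power of $f$ gives a nonzero integer polynomial $h$ divisible by $f$. Since $g$ is a composition of at most $k$ fixed maps, we can arrange that $h$ has degree $2^{O(k)}$ and coefficients of absolute value at most $2^{2^{O(k)}}$. So there is a prime $p\le2^{Ck}$ with $p>\deg h$ and $h\not\equiv0\bmod p$. Then $h$ has a non-root over $\F_p$. This point lies in $\Omega_p$ and is moved by $g$.

(b) Let $\Omega_p$ be the set of homomorphisms $H\to\GL(d,\F_p)$. Its points are tuples of matrices satisfying finitely many fixed relations, and the generators of $G$ act by fixed substitutions. Some generator $h$ of $H$ has $g(h)\ne h$, and $g(h)$ is a word of length $2^{O(k)}$. So $g(h)-h$ is a nonzero integer matrix with entries of absolute value at most $2^{2^{O(k)}}$. It is nonzero modulo some prime $p\le2^{Ck}$. Hence $g$ moves the reduction homomorphism in $\Omega_p$.
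\qed
\end{proof}

In the next example the quotients $G/N_k$ need not be finite. The idea of matching the orders of the amalgamated elements in congruence quotients is taken from \cite{tt}.

\begin{proposition}\label{prop:amalgam}
Let $H_1,H_2\le\GL(d,\Z)$ be torsion-free hyperbolic groups. For $i=1,2$ let $c_i\ne1$ generate a maximal cyclic subgroup of $H_i$, and assume that $c_i$ is congruent to the identity matrix modulo $3$. Then $G=H_1*_{c_1=c_2}H_2$ is hyperbolic and approximable.
\end{proposition}

\begin{proof}
Hyperbolicity follows from the combination theorem \cite{bf}. We generate $G$ by generators of $H_1$ and $H_2$. Let $3^{e_i}$ be the largest power of $3$ dividing the matrix $c_i-1$. Put $j=Ck$ for a large integer constant $C$. By the binomial formula, $c_i$ has order $3^j$ in $Q_i=\GL(d,\Z/3^{e_i+j}\Z)$. So $G$ maps to the amalgam $Q=Q_1*_AQ_2$ over a cyclic group $A$ of order $3^j$. Let $N_k$ be the kernel.

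Let $g\ne1$ be given by a word of length at most $k$. Split the word into syllables from $H_1$ and $H_2$. As long as there are several syllables and one of them lies in $\langle c_1\rangle$, merge it with its neighbours. Every resulting syllable in $H_i$ is a product of generators of $H_i$ and of disjoint factors of the word which represent powers of $c_i$. Cyclic subgroups of the hyperbolic group $G$ are undistorted. So the syllable has length $O(k)$ in $H_i$, and its matrix has entries of absolute value $2^{O(k)}$. If only one syllable is left, it is therefore nontrivial in $Q_i$. Otherwise every syllable $h\in H_i$ lies outside $\langle c_i\rangle$, which is the centralizer of $c_i$. Then $hc_i-c_ih$ is nonzero, also modulo $3^j$, and the image of $h$ lies outside $A$. In both cases $g\notin N_k$.

It remains to solve the word problem of $Q$. Using least coset representatives, identify $Q_i$ with $Q_i/A\times A$. Right multiplication gives free actions of $Q_1$ and $Q_2$ on $\Omega=Q_1/A\times Q_2/A\times A$, which agree on $A$. So $Q$ acts on $\Omega$, and the action of a generator is computable in space $O(k)$. Fix $\omega\in\Omega$. The map $qA\mapsto\omega qA$ is a covering from the Bass--Serre tree of $Q$ to a component of the finite graph with edge set $\Omega/A$ and vertex set $\Omega/Q_1\sqcup\Omega/Q_2$.

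A word $q_1\cdots q_n$ over $Q_1\cup Q_2$ determines a walk in the tree through the midpoints of the edges $A,q_1A,q_1q_2A,\ldots$ The word lies in $A$ if and only if the projected walk is closed and null-homotopic. In that case it is trivial if and only if it fixes $\omega$. The test for null-homotopy is a word problem in the free group on $2^{O(k)}$ half-edges. As in Step~4 above, it takes space $O(k+\log n)$.
\qed
\end{proof}

\begin{corollary}\label{cor:examples}
The word problem and shortlex normal forms are computable in logspace in the following groups.
\begin{enumerate}
\item[(1)] Every hyperbolic group of polynomial automorphisms of an affine space in characteristic zero.
\item[(2)] Every torsion-free hyperbolic group with a normal subgroup which is free of finite rank at least two, or is the fundamental group of a closed orientable surface of genus at least two.
\item[(3)] The groups of Proposition~\ref{prop:amalgam}. Some of these are not linear over any field.
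\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:main}. Case (1) is Proposition~\ref{prop:poly}(a). In case (2), the normal subgroup $H$ is finitely presented and embeds in some $\GL(d,\Z)$. Centralizers of nontrivial elements of $G$ are cyclic, so the centralizer of $H$ is trivial. Hence $G$ embeds in $\Aut(H)$, and Proposition~\ref{prop:poly}(b) applies.

For the last assertion in (3), let $H_1=H_2$ be a cocompact arithmetic lattice in $\mathrm{Sp}(2,1)$. After restricting scalars and passing to a subgroup of finite index, it is a torsion-free subgroup of some $\GL(d,\Z)$ which is trivial modulo $3$. Choose generators $c_1,c_2$ of maximal cyclic subgroups with different translation lengths in the symmetric space. The amalgam is then not linear over any field \cite[Thm.~2.1]{tt}.
\qed
\end{proof}

\section{Concluding remarks and open problems}

The word problem of every hyperbolic group is in {\sf LOGDCFL}, and normal forms are no harder than the word problem up to logspace Turing reductions. Both problems are in logspace exactly when the group is approximable. So the question of \cite{dkl} is equivalent to asking whether every hyperbolic group is approximable. This remains open. A recent preprint constructs a hyperbolic group which is not residually finite \cite{openai}. For such a group, almost all of the quotients $G/N_k$ would have to be infinite. We also do not know whether residual finiteness alone, without a bound on its growth, implies a logspace word problem.

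Another question is how far Theorem~\ref{thm:main} extends beyond hyperbolic groups. By Proposition~\ref{prop:poly}(b), the automorphism groups of free groups and of surface groups are approximable. Our construction does not apply to them, because it needs geodesics to stay within logarithmic distance of the input path. It would be interesting to know whether their word problems are in logspace.

\end{document}
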